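\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Split}{\texttt{FractionalSplit}}

\title{The Deterministic Complexity of the Multilinear Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the multilinear extension of a submodular function can be evaluated without random sampling. For monotone functions, we prove that the best ratio a {\bf deterministic} algorithm can approach with polynomially many value queries is exactly $1-1/e$. Beating this ratio by any constant takes $n^{\Omega(\log n/\log\log n)}$ queries, whereas sampling achieves $1-\eps$ in polynomial time. We also show that quasi-polynomially many queries suffice: for every non-negative submodular function, a deterministic non-adaptive algorithm achieves $1-\eps$ with $n^{O(\log^3 n)}$ queries.
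\end{abstract}

\section{Introduction}\label{sec:intro}

We study the problem of evaluating the multilinear extension in the value oracle model. The input consists of an oracle for a non-negative submodular function $f\colon 2^\cN\to\bR_{\geq0}$ on $n$ elements and a vector $x\in[0,1]^\cN$. The goal is to approximate
\[
 F(x)\triangleq\bE[f(R(x))]\enspace,
\]
where the random set $R(x)$ contains each element $u$ independently with probability $x_u$. The function $F$ is the objective of the standard relaxation for submodular maximization under matroid, knapsack and other packing constraints~\cite{CCPV11,CVZ14}.

C\u{a}linescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV11} used this relaxation to obtain the optimal $(1-1/e)$-approximation for maximizing a monotone submodular function over a matroid. Their algorithm evaluates $F$ by sampling. Buchbinder, Feldman and Garg~\cite{BFG19}, who gave the first deterministic improvement over the greedy ratio of $1/2$~\cite{FNW78}, identified this step as a central obstacle to derandomization: no other way to evaluate $F$ was known. Later deterministic algorithms reached the randomized ratios, up to $\eps$, by replacing $F$ with a different potential or extension~\cite{BF24,BF25,CLSZ26}. They leave open whether the obstacle is real, that is, whether $F$ itself can be approximated deterministically.

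\subsection{Our Results}

We answer this question. An \emph{$\alpha$-estimate} of $F(x)$ is a number between $\alpha F(x)$ and $F(x)$. Sampling gives a $(1-\eps)$-estimate in polynomial time, with high probability. Our main result is that deterministic algorithms must lose a constant factor.

\begin{theorem}\label{thm:lower}
For every constant $\eps>0$, a deterministic algorithm that computes a $(1-1/e+\eps)$-estimate of $F(x)$ for every non-negative monotone submodular function and every $x$ must make $n^{\Omega(\log n/\log\log n)}$ value queries.
\end{theorem}

The same proof shows that lossless rounding cannot be derandomized in polynomial time, even for a cardinality constraint (Corollary~\ref{cor:rounding}). The constant in Theorem~\ref{thm:lower} is tight.

\begin{theorem}\label{thm:poly}
There is a deterministic algorithm that computes a $(1-1/e-\eps)$-estimate of $F(x)$ for non-negative monotone submodular functions in time $n^{O(1/\eps^2)}$.
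\end{theorem}

The query bound in Theorem~\ref{thm:lower} cannot be raised beyond quasi-polynomial. In fact, one weighted family of sets approximates $F(x)$ for all functions at once, including non-monotone ones.

\begin{theorem}\label{thm:quasi}
Given $x\in[0,1]^\cN$ and $\eps\in(0,1/10)$, one can deterministically construct, in time $n^{O(\eps^{-6}\log^3(n/\eps))}$, a family $\cS\subseteq2^\cN$ and weights $\lambda_S\geq0$ such that every non-negative submodular function $f$ obeys
\[
 (1-\eps)F(x)\leq\sum_{S\in\cS}\lambda_S f(S)\leq(1+\eps)F(x)\enspace.
\]
If all coordinates of $x$ belong to $\{0,1\}\cup[p,1-p]$, the time is $n^{O(\eps^{-6}\log^3(1/(\eps p)))}$.
\end{theorem}

Thus, for every constant $\alpha\in(1-1/e,1)$, the deterministic query complexity of computing an $\alpha$-estimate lies between $n^{\Omega(\log n/\log\log n)}$ and $n^{O(\log^3n)}$. We do not determine the exact exponent. To the best of our knowledge, neither a constant-factor lower bound nor a sub-exponential deterministic approximation scheme for general $x$ was known.

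\subsection{Our Technique}

A deterministic algorithm that receives uninformative answers queries a fixed family $\cQ$ of sets. To defeat it, we need a submodular function that is small on all of $\cQ$ but large on a random set. The matroids of Balcan and Harvey~\cite{BH18} have this property when the sets of $\cQ$ are nearly disjoint. However, an algorithm is free to choose heavily overlapping queries, and Theorem~\ref{thm:quasi} shows that overlaps really can rule out such a function.

We use only the fact that $\cQ$ is small. A member of $\cQ$ can be described with $\log|\cQ|$ bits, while a random set of size $r$ needs about $r\log n$ bits. Description length is submodular up to lower order terms. This is the basic inequality for Kolmogorov complexity (see~\cite{HRSV00}), and we obtain a finite version of it directly from Brouwer's fixed point theorem. On sets of size $O(\log n/\log\log n)$ the error terms are small enough to be repaired, which yields an exactly submodular \emph{compression function}.

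We then turn to the classical $1-1/e$ hard instances~\cite{NW78,MSV08}, whose value depends on how much of a set lies in a hidden optimum. We replace this quantity by the compression function. As a result, almost every set of size $r$ is nearly optimal, yet the algorithm never queries one of these sets.

The two algorithms build on existing ideas. Theorem~\ref{thm:poly} combines the Poisson clock analysis of~\cite{CCPV07}, explicit distributions as in~\cite{BF18}, and greedy splitting as in~\cite{BFG19,BF25}. Theorem~\ref{thm:quasi} replaces independent coins by thresholds of nearly uncorrelated Gaussians in a low-dimensional space.

\subsection{Additional Related Results}

The work closest to Theorem~\ref{thm:quasi} is by Adamczyk, Ueltzen and Vondr\'ak~\cite{AUV26}. They used Gaussian rounding in logarithmic dimension to build a polynomial-size family that contains a $(1/4-\eps)$-approximate unconstrained maximizer of every non-negative submodular function. The use of Gaussian rounding to derandomize a uniformly random set is due to them. Theorem~\ref{thm:quasi} develops it into a two-sided multiplicative estimate at arbitrary points, and Theorem~\ref{thm:lower} shows that polynomial size is impossible in this generality.

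For maximization over a matroid, deterministic algorithms achieve $1-1/e-\eps$ for monotone functions~\cite{BF24}. For non-monotone functions, the extended multilinear extension of~\cite{BF25} gave $1/e-\eps$, which was improved to $0.385-\eps$~\cite{CGLSZ26} and then to $0.401$~\cite{CLSZ26}. These results are consistent with Theorem~\ref{thm:lower} because they never approximate $F$ at a prescribed point.

\section{Preliminaries}\label{sec: prelim}

We write $S+u$ for $S\cup\{u\}$ and $S-u$ for $S\setminus\{u\}$. We also write $f(T\mid S)\triangleq f(S\cup T)-f(S)$ and $f(u\mid S)\triangleq f(\{u\}\mid S)$. The function $f$ is \emph{monotone} if all these marginals are non-negative. It is \emph{submodular} if $f(u\mid S)\geq f(u\mid T)$ whenever $S\subseteq T$ and $u\notin T$; it suffices to check this when $|T\setminus S|=1$. Submodularity implies $f(T\mid S)\leq\sum_{u\in T}f(u\mid S)$. Throughout, $n\geq2$ and $M\triangleq\max_Sf(S)$.

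The first lemma is Lemma~2.2 of~\cite{BFNS14}, applied to the non-negative submodular functions $D\mapsto f(T\cup D)$ and $D\mapsto f(T\setminus D)$.

\begin{lemma}[\cite{BFNS14}]\label{lem:sampling}
Let $f$ be non-negative and submodular, let $T$ be a set, and let $D$ be a random set containing each element with probability at most $\gamma$. Then $\bE[f(T\cup D)]$ and $\bE[f(T\setminus D)]$ are both at least $(1-\gamma)f(T)$.
\end{lemma}

\begin{corollary}\label{cor:stable}
Let $f$ be non-negative and submodular, and let $\lambda\in[0,1]$. If $y_u\geq\lambda x_u$ and $1-y_u\geq\lambda(1-x_u)$ for all $u$, then $F(y)\geq\lambda^2F(x)$. In particular, $F(y)\geq p^2M$ for every $y\in[p,1-p]^\cN$.
\end{corollary}
\begin{proof}
We can obtain $R(y)$ from $R(x)$ by a round of independent deletions followed by a round of independent additions. Each round affects each element with probability at most $1-\lambda$, so we may apply Lemma~\ref{lem:sampling} twice. For the second claim, let $x$ be the characteristic vector of a maximizer of $f$.
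\end{proof}

The \emph{Lov\'asz extension} of $f$ is $\hat f(y)\triangleq\bE[f(\{u:y_u\geq\xi\})]$, where $\xi$ is uniform in $[0,1]$. It is a convex combination of at most $n+1$ values of $f$, whose sets and coefficients depend only on $y$.

\begin{lemma}\label{lem:lovasz}
Let $f$ be non-negative and submodular. For every $y\in[0,1]^\cN$ there is a vector $a$ with $\|a\|_1\leq2M$ such that $\hat f(y')\geq\hat f(y)+\langle a,y'-y\rangle$ for all $y'\in[0,1]^\cN$.
\end{lemma}
\begin{proof}
Order the elements by decreasing $y_u$, and let $a_u$ be the marginal of $u$ with respect to its predecessors. By submodularity, $f(S)\geq f(\varnothing)+\sum_{u\in S}a_u$ for every $S$, with equality for prefixes of the order. This gives the claimed inequality. Taking $S=\{u:a_u>0\}$ shows that the positive entries of $a$ sum to at most $M-f(\varnothing)$. All entries sum to $f(\cN)-f(\varnothing)$, so the negative entries sum to at least $-M$.
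\end{proof}

Finally, we need two known facts from probability. The first is a Slepian-type inequality (see~\cite{M01}), whose short proof we recall in Appendix~\ref{app:slepian}.

\begin{lemma}\label{lem:slepian}
Let $X,Y\in\bR^\cN$ be centered Gaussian vectors with the same positive variances, and suppose that $\mathrm{Cov}(X_u,X_v)\leq\mathrm{Cov}(Y_u,Y_v)$ for all $u\neq v$. Then every submodular $f$ and every $\theta\in\bR^\cN$ obey
\[
 \bE[f(\{u:X_u\leq\theta_u\})]\geq\bE[f(\{u:Y_u\leq\theta_u\})]\enspace.
\]
\end{lemma}

\begin{lemma}[\cite{S65}]\label{lem:strassen}
Let $X,Y$ be integrable real random variables with equal means, and suppose that $\bE[(X-t)_+]\leq\bE[(Y-t)_+]$ for all $t\in\bR$. Then they can be coupled so that $\bE[Y\mid X]=X$.
\end{lemma}

\paragraph{Paper Organization.} Section~\ref{sec:compression} constructs the compression function, and Section~\ref{sec:lower} uses it to prove Theorem~\ref{thm:lower}. Sections~\ref{sec:poly} and~\ref{sec:quasi} prove Theorems~\ref{thm:poly} and~\ref{thm:quasi}, respectively.

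\section{The Compression Function}\label{sec:compression}

Fix a positive integer $m$, and let $\cD\triangleq\{S\subseteq\cN:|S|\leq m\}$. Let $\cQ\subseteq\cD$ be an arbitrary family containing $\varnothing$. This section proves the following proposition.

\begin{proposition}\label{prop:compression}
Let $\gamma\triangleq\log_n|\cQ|+3m^2\log_n(2m+2)$. There is a function $h\colon\cD\to\bR_{\geq0}$ with $h(\varnothing)=0$ such that
\begin{enumerate}
\item $1\geq h(u\mid S)\geq h(u\mid T)\geq0$ whenever $S\subseteq T$, $u\notin T$ and $T+u\in\cD$.
\item $h(Q)\leq\gamma$ for every $Q\in\cQ$.
\item For every $t\in[0,m]$, at most $n^{t+\gamma}$ sets $S\in\cD$ have $h(S)\leq t$.
\end{enumerate}
\end{proposition}

We first construct weights that play the role of the universal distribution in Kolmogorov complexity.

\begin{lemma}\label{lem:weights}
Let $c\triangleq1/(2m+2)$. There is a function $w\colon\cD\to(0,1]$ with $\sum_Sw(S)\leq1$ such that
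\begin{enumerate}
\item $w(Q)\geq c/|\cQ|$ for every $Q\in\cQ$.
\item $c\cdot w(S)/n\leq w(S+u)\leq w(S)/c$ whenever $|S|<m$ and $u\notin S$.
\item $w(S+u+v)\,w(S)\geq c^2\cdot w(S+u)\,w(S+v)$ whenever $|S|\leq m-2$ and $u,v\notin S$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be the compact convex set of non-negative functions on $\cD$ with sum at most $1$. For $w\in\Delta$, let $d_w(S)\triangleq\sum_{u\notin S}w(S+u)$ if $|S|<m$, and let $d_w(S)\triangleq0$ if $|S|=m$. Define a function $\Gamma w$ on $\cD$ by
\[
 (\Gamma w)(U)\triangleq c\cdot\Bigg[\frac{\mathbf 1[U\in\cQ]}{|\cQ|}+\sum_{u\in U}\frac{w(U-u)}{n}+d_w(U)
 +\sum_{\substack{\{u,v\}\subseteq U\\u\neq v}}\frac{w(U-u)\,w(U-v)}{d_w(U-u-v)}\Bigg]\enspace,
\]
where $0/0$ is read as $0$. In the last sum, both factors of each numerator are at most the denominator. Hence, $\Gamma$ is continuous.

Let us sum each of the four terms in the brackets over $U\in\cD$. The first two contribute at most $1$ each. The third contributes $\sum_Sd_w(S)=\sum_U|U|\,w(U)\leq m$. Grouping the fourth by $S=U-u-v$ shows that it contributes at most $\sum_Sd_w(S)^2/d_w(S)\leq m$. Therefore, $\Gamma$ maps $\Delta$ into itself, and by Brouwer's theorem there is a $w\in\Delta$ with $w=\Gamma w$.

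For this $w$, the first term gives the first claim. The second term gives the left inequality of the second claim. Since $\varnothing\in\cQ$, these two facts also show that $w$ is positive. The third term gives $d_w(S)\leq w(S)/c$, which implies the right inequality of the second claim. Finally, the fourth term gives
\[
 w(S+u+v)\geq c\cdot\frac{w(S+u)\,w(S+v)}{d_w(S)}\geq c^2\cdot\frac{w(S+u)\,w(S+v)}{w(S)}\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compression}]
Let $\kappa(S)\triangleq\log_n(1/w(S))\geq0$ and $\eta\triangleq\log_n(2m+2)$. By Lemma~\ref{lem:weights},
\[
 \kappa(Q)\leq\log_n|\cQ|+\eta\enspace,\qquad
 -\eta\leq\kappa(u\mid S)\leq1+\eta\enspace,\qquad
 \kappa(u\mid S+v)\leq\kappa(u\mid S)+2\eta\enspace.
\]
We repair the errors by adding a concave function of the cardinality:
\[
 h(S)\triangleq\frac{\kappa(S)-\kappa(\varnothing)+\eta\,|S|\,(2m-|S|)}{1+2m\eta}\enspace.
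\]
At a set $S$ with $|S|<m$, the added term has marginal $\eta(2m-2|S|-1)$. This marginal lies in $[\eta,(2m-1)\eta]$ and drops by $2\eta$ when $S$ gains an element, which proves the first claim. The second claim holds since $h(Q)\leq\kappa(Q)+\eta m^2\leq\gamma$.

If $h(S)\leq t\leq m$, then $\kappa(S)\leq t+2m^2\eta+\kappa(\varnothing)\leq t+\gamma$, and so $w(S)\geq n^{-t-\gamma}$. The third claim follows because the weights sum to at most $1$.
\end{proof}

\section{Main Lower Bound}\label{sec:lower}

Fix an integer $K\geq10$, let $\delta\triangleq1/K$, and assume that $n$ is sufficiently large in terms of $K$. Set
\[
 r\triangleq\left\lfloor\frac{\delta^3\ln n}{6\ln\ln n}\right\rfloor\enspace,\qquad m\triangleq Kr\enspace,\qquad x_u\triangleq\frac rn\quad\text{for all }u\in\cN\enspace.
\]
The algorithm will receive the answers of the monotone submodular function
\[
 f_0(S)\triangleq1-e^{-\min\{|S|,m\}/r}\enspace.
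\]
This is a concave function of $|S|$, and $\bE[|R(x)|]=r$. Thus, its multilinear extension obeys $F_0(x)\leq1-1/e$.

\begin{proposition}\label{prop:hard}
For every family $\cQ_0$ of at most $n^{\delta r/2}-1$ sets, there is a non-negative monotone submodular function $f_1$ that agrees with $f_0$ on $\cQ_0$ and whose multilinear extension obeys $F_1(x)\geq1-5\delta$.
\end{proposition}

To construct $f_1$, apply Proposition~\ref{prop:compression} to $\cQ=(\cQ_0\cap\cD)\cup\{\varnothing\}$. Since $2m+2\leq\ln n$, the choice of $r$ gives
\begin{equation}\label{eq:gamma}
 \gamma\leq\frac{\delta r}2+3K^2r^2\cdot\frac{\ln\ln n}{\ln n}\leq\delta r\enspace.
\end{equation}
Next, let $b\colon\bR_{\geq0}\to[0,1]$ follow $e^{-a}$ up to $a=\delta$, and then follow the tangent line down to zero:
\[
 b(a)\triangleq\begin{cases}e^{-a}&\text{if }a\leq\delta\enspace,\\ e^{-\delta}\,(1+\delta-a)_+&\text{if }a\geq\delta\enspace.\end{cases}
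\]
The function $b$ is convex and non-increasing. The function $e^ab(a)$ is also non-increasing, since it is constant on either side of $(\delta,1+\delta)$ and has derivative $e^{a-\delta}(\delta-a)$ inside this interval. In particular, $b(a)\leq e^{-a}$. For $S\in\cD$, define
\[
 L(S)\triangleq e^{-(|S|-h(S))/r}\cdot b\big(h(S)/r\big)\qquad\text{and}\qquad f_1(S)\triangleq\min\{1-L(S),\,1-e^{-K}\}\enspace.
\]
For $|S|>m$, let $f_1(S)\triangleq1-e^{-K}$. Note that $L(S)\leq e^{-|S|/r}$. Hence, $f_1$ is non-negative, and it equals $1-e^{-K}$ also when $|S|=m$.

The next three lemmata prove Proposition~\ref{prop:hard}.

\begin{lemma}
The function $f_1$ is monotone and submodular.
\end{lemma}
\begin{proof}
Consider a set $S$ with $|S|<m$ and an element $u\notin S$. Write
\[
 s=\frac{|S|-h(S)}r\enspace,\qquad a=\frac{h(S)}r\enspace,\qquad t=\frac{h(u\mid S)}r\enspace,\qquad\lambda=e^{t-1/r}\in(0,1]\enspace.
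\]
Then
\begin{align}
 L(S)-L(S+u)&=e^{-s}\big[b(a)-e^{t-1/r}\,b(a+t)\big]\label{eq:marginal1}\\
 &=e^{-s}\big[(1-\lambda)\,b(a)+\lambda\,(b(a)-b(a+t))\big]\enspace.\label{eq:marginal2}
\end{align}
View this expression as a function of $s\geq0$, $a\geq0$ and $t\in[0,1/r]$. Since $b$ is non-negative, non-increasing and convex, \eqref{eq:marginal2} shows that the expression is non-negative and non-increasing in both $s$ and $a$. Since $e^{a+t}b(a+t)$ is non-increasing in $t$, \eqref{eq:marginal1} shows that the expression is non-decreasing in $t$.

By Proposition~\ref{prop:compression}, enlarging $S$ can only increase $s$ and $a$, and can only decrease $t$. Therefore, $1-L$ has non-negative and diminishing marginals on $\cD$. The same is true of $f_1$, because
\[
 f_1(u\mid S)=\min\big\{L(S)-L(S+u),\ (L(S)-e^{-K})_+\big\}\enspace.
\]
Finally, all marginals of $f_1$ at sets of size at least $m$ are zero.
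\end{proof}

\begin{lemma}
Every $Q\in\cQ_0$ has $f_1(Q)=f_0(Q)$.
\end{lemma}
\begin{proof}
If $|Q|>m$, both values are $1-e^{-K}$. Otherwise, $h(Q)\leq\delta r$ by~\eqref{eq:gamma}, and thus $L(Q)=e^{-|Q|/r}\geq e^{-K}$.
\end{proof}

\begin{lemma}
$F_1(x)\geq1-5\delta$.
\end{lemma}
\begin{proof}
Let $R=R(x)$. By Chebyshev's inequality, $(1-\delta)r\leq|R|\leq m$ with probability at least $1-1/(\delta^2r)$. Any fixed set of such a size equals $R$ with probability at most $(r/n)^{(1-\delta)r}$. By Proposition~\ref{prop:compression} and~\eqref{eq:gamma}, at most $n^{(1-2\delta)r}$ sets of $\cD$ have $h(S)\leq(1-3\delta)r$. Consequently,
\[
 \Pr\big[R\in\cD\text{ and }h(R)>(1-3\delta)r\big]\geq1-\frac1{\delta^2r}-\Big(\frac r{n^\delta}\Big)^r\geq1-\delta\enspace.
\]
On this event $L(R)\leq b(1-3\delta)\leq4\delta$. Since $e^{-K}\leq4\delta$ as well, we get $F_1(x)\geq(1-\delta)(1-4\delta)$.
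\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $K$ so that $(1-1/e+\eps)(1-5\delta)>1-1/e$. Suppose that a deterministic algorithm makes at most $n^{\delta r/2}-2$ queries on the input $(f_0,x)$. Apply Proposition~\ref{prop:hard} to the family of these queries. By induction on the queries, the algorithm has the same execution on $(f_1,x)$, and so it outputs the same number $\nu$ on both inputs. Correctness on both would require
\[
 (1-1/e+\eps)(1-5\delta)\leq\nu\leq1-1/e\enspace,
\]
which is impossible. The theorem follows since $\delta r/2=\Omega(\log n/\log\log n)$.
\end{proof}

Given a point $x$ in a matroid polytope, randomized pipage rounding finds an independent set of expected value at least $F(x)$ without querying $f$~\cite{CCPV11}. The construction above rules out a deterministic counterpart.

\begin{corollary}\label{cor:rounding}
Fix $\eps>0$, and consider non-negative monotone submodular functions.
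\begin{enumerate}
\item A deterministic algorithm that receives an integer $r$ and a point $x$ with $\sum_ux_u=r$, and finds a set $S$ with $|S|\leq r$ and $f(S)\geq(1-1/e+\eps)F(x)$, needs $n^{\Omega(\log n/\log\log n)}$ queries.
\item An algorithm that makes polynomially many queries and computes a $(1-1/e+\eps)$-estimate of $F(x)$ with probability $2/3$ needs $\Omega(\log^2n/\log\log n)$ random bits.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, add to $\cQ_0$ the set $S$ that the algorithm returns on $(f_0,x)$. Then $f_1(S)=f_0(S)\leq1-1/e$. For the second part, let $\cQ_0$ consist of the queries made on $(f_0,x)$ under all values of the random bits. If there are at most $(\delta r/4)\log_2n$ bits, then Proposition~\ref{prop:hard} applies. The output then has the same distribution on $f_0$ and $f_1$, although the two ranges of correct outputs are disjoint.
\end{proof}

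\section{A Matching Polynomial Time Algorithm}\label{sec:poly}

In this section $f$ is non-negative, monotone and submodular. Every set $B$ certifies the upper bound
\begin{equation}\label{eq:certificate}
 F(x)\leq\bE[f(B\cup R(x))]\leq f(B)+\sum_{u\in\cN}x_u\,f(u\mid B)\triangleq U(B)\enspace.
\end{equation}
We search for a good certificate in a tree of depth $m\triangleq\lceil4/\eps^2\rceil$. The nodes of the tree are labeled by sets, and the root is $\varnothing$. The children of a node $B$ are the sets $B\cup P$, where $P$ ranges over the support of the distribution returned by Algorithm~\ref{alg:split}.

\begin{algorithm}
\caption{\Split$(f,x,B)$}\label{alg:split}
\DontPrintSemicolon
Start with the distribution in which $P=\varnothing$ with probability $1$.\;
\For{every element $u\in\cN$}{
 Select a part of the distribution of probability $x_u/m$ on which $f(u\mid B\cup P)$ is largest, splitting at most one atom in two.\;
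 Add $u$ to $P$ on the selected part.\;
}
\Return{the distribution of $P$}.
\end{algorithm}

Each node has at most $n+1$ children, so the tree can be built in time $n^{O(m)}$. Let $U^*$ be the minimum of $U(B)$ over all nodes. Our algorithm outputs $(1-1/e-\eps)\,U^*$.

For the analysis, let $B_0=\varnothing,B_1,\dotsc,B_m$ be the random path that descends the tree according to the distributions returned by Algorithm~\ref{alg:split}.

\begin{lemma}\label{lem:growth}
For every $0\leq j\leq m$, $\bE[f(B_j)]\geq\big(1-(\frac m{m+1})^j\big)\cdot U^*$.
\end{lemma}
\begin{proof}
Fix an internal node $B$. When Algorithm~\ref{alg:split} processes $u$, the value $\bE[f(P\mid B)]$ grows by at least $x_u/m$ times the current value of $\bE[f(u\mid B\cup P)]$. Later additions can only decrease this marginal. Thus, the final distribution obeys
\[
 \bE[f(P\mid B)]\geq\frac1m\sum_ux_u\,\bE[f(u\mid B\cup P)]\geq\frac{U^*-f(B)-\bE[f(P\mid B)]}m\enspace,
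\]
where the second inequality holds because $B\cup P$ is a node. Rearranging gives $U^*-\bE[f(B\cup P)]\leq\frac m{m+1}(U^*-f(B))$. The lemma follows by induction, as $f(\varnothing)\geq0$.
\end{proof}

\begin{lemma}\label{lem:domination}
If $J$ is an independent Poisson variable with mean $m$, then $\bE[f(B_{\min\{J,m\}})]\leq F(x)$.
\end{lemma}
\begin{proof}
Follow the random path during the time interval $[0,1]$, taking a step at each ring of a Poisson clock of rate $m$ until a leaf is reached. Let $B(t)$ be the node at time $t$. Let $R_t$ be an independent random set containing each $u$ independently with probability $1-e^{-(1-t)x_u}$, and define $W(B,t)\triangleq\bE[f(B\cup R_t)]$. Differentiating gives
\[
 \frac{\partial W}{\partial t}(B,t)=-\sum_ux_u\,\bE[f(u\mid B\cup R_t)]\leq0\enspace.
\]
At an internal node $B$, the steps increase $W$ at the expected rate
\[
 m\cdot\bE[f(P\mid B\cup R_t)]\leq m\sum_u\Pr[u\in P]\cdot\bE[f(u\mid B\cup R_t)]=\sum_ux_u\,\bE[f(u\mid B\cup R_t)]\enspace,
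\]
where the inequality follows from submodularity and the independence of $P$ and $R_t$. Hence, $\bE[W(B(t),t)]$ is non-increasing in $t$, and $\bE[f(B(1))]\leq W(\varnothing,0)$. The last quantity is at most $F(x)$ because $f$ is monotone and $1-e^{-x_u}\leq x_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The bound of Lemma~\ref{lem:growth} is concave in $j$ and vanishes at $j=0$. Together with Lemma~\ref{lem:domination}, this gives
\[
 F(x)\geq\frac{\bE[\min\{J,m\}]}m\Big(1-\Big(\frac m{m+1}\Big)^m\Big)U^*
 \geq\Big(1-\frac1{\sqrt m}\Big)\Big(1-\frac1e-\frac1m\Big)U^*\geq\Big(1-\frac1e-\eps\Big)U^*\enspace,
\]
where we used $\bE[|J-m|]\leq\sqrt m$. On the other hand, $F(x)\leq U^*$ by~\eqref{eq:certificate}.
\end{proof}

\section{Derandomizing the Multilinear Extension}\label{sec:quasi}

In this section $f$ is non-negative and submodular, but need not be monotone. We prove Theorem~\ref{thm:quasi} with error $O(\eps)$, which suffices after rescaling $\eps$. Until Section~\ref{sec:boundary}, we assume that $x\in[p,1-p]^\cN$.

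\subsection{A Low-Dimensional Gaussian Estimate}

Let $\Phi$ and $\phi$ be the distribution function and the density of a standard Gaussian. Set
\[
 \Lambda\triangleq\ln\frac1{\eps p}\enspace,\qquad\beta\triangleq\frac{\eps^{3/2}}{30\sqrt\Lambda}\enspace,\qquad d\triangleq\lceil8\beta^{-4}\ln(2n)\rceil\enspace,\qquad\theta_u\triangleq\Phi^{-1}(x_u)\enspace.
\]
Note that $|\theta_u|\leq\sqrt{2\Lambda}$.

Choose unit vectors $q_u\in\{\pm d^{-1/2}\}^d$ with $|\langle q_u,q_v\rangle|\leq\beta^2/2$ for all $u\neq v$. By Hoeffding's inequality, each chosen vector excludes at most a fraction $2e^{-d\beta^4/8}\leq1/n$ of the candidates. Thus, the vectors can be found greedily in time $2^d\cdot\mathrm{poly}(n,d)$. For $z\in\bR^d$, define
\[
 y_u(z)\triangleq\Phi\Big(\frac{\theta_u-\langle q_u,z\rangle}\beta\Big)\qquad\text{and}\qquad
 \psi(z)\triangleq\hat f(y(z))=\bE\big[f(\{u:\langle q_u,z\rangle+\beta Z\leq\theta_u\})\big]\enspace,
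\]
where $Z$ is a standard Gaussian. Below, $g$ denotes an independent standard Gaussian vector in $\bR^d$.

\begin{lemma}\label{lem:gaussian}
For every $s\in[1,1+\beta^2]$, $(1-3\eps)F(x)\leq\bE[\psi(sg)]\leq(1+3\eps)F(x)$.
\end{lemma}
\begin{proof}
Call a vector $\theta'$ \emph{close} if $\|\theta'-\theta\|_\infty\leq\eps/(4\sqrt\Lambda)$. The standard bound $\phi(t)/\Phi(t)\leq|t|+1$ shows that, for a close vector, both $\Phi(\theta'_u)/x_u$ and $(1-\Phi(\theta'_u))/(1-x_u)$ lie in $[e^{-\eps},e^\eps]$. Applying $\Phi$ coordinate-wise, Corollary~\ref{cor:stable} gives
\begin{equation}\label{eq:close}
 e^{-2\eps}F(x)\leq F(\Phi(\theta'))\leq e^{2\eps}F(x)\enspace.
\end{equation}

The variables $X_u=s\langle q_u,g\rangle+\beta Z$ have variance $\sigma^2=s^2+\beta^2\in[1+\beta^2,1+4\beta^2]$, and their covariances lie in $[0,2\beta^2]$. We apply Lemma~\ref{lem:slepian} twice. A comparison with independent Gaussians gives $\bE[\psi(sg)]\leq F(\Phi(\theta/\sigma))$. Since $\theta/\sigma$ is close, the upper bound follows from~\eqref{eq:close}.

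Next, we compare with $Y_u=\sqrt{\sigma^2-2\beta^2}\,\xi_u+\sqrt2\beta Z$, where the $\xi_u$ are independent standard Gaussians. All covariances of $Y$ equal $2\beta^2$, and its coordinates are independent given $Z$. Therefore,
\[
 \bE[\psi(sg)]\geq\bE[F(\Phi(\theta'))]\enspace,\qquad\text{where }\theta'_u=\frac{\theta_u-\sqrt2\beta Z}{\sqrt{\sigma^2-2\beta^2}}\enspace.
\]
With probability at least $1-\eps$ we have $|Z|\leq\eps^{-1/2}$. In this case $\|\theta'-\theta\|_\infty\leq3\beta\eps^{-1/2}+\beta^2\sqrt{2\Lambda}$, so $\theta'$ is close. As $F$ is non-negative, $\bE[\psi(sg)]\geq(1-\eps)e^{-2\eps}F(x)$.
\end{proof}

\subsection{Discretization}

We now replace $g$ by a grid point. The next lemma allows a grid spacing that does not depend on $n$.

\begin{lemma}\label{lem:perturb}
Let $(z_1,z'_1),\dotsc,(z_d,z'_d)$ be independent pairs of random variables with $\bE[z'_i\mid z_i]=z_i$ and $\bE[(z'_i-z_i)^2]\leq(\eps p^2\beta)^2$. Then $\bE[\psi(z')]\geq\bE[\psi(z)]-\eps F(x)$.
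\end{lemma}
\begin{proof}
Condition on $z$, and let $a$ be the vector given by Lemma~\ref{lem:lovasz} for $y(z)$. Since $\Phi$ is $\frac12$-Lipschitz,
\[
 \psi(z')\geq\psi(z)-\frac1{2\beta}\sum_u|a_u|\cdot|\langle q_u,z'-z\rangle|\enspace.
\]
Given $z$, the coordinates of $z'-z$ are independent and have mean zero. All entries of $q_u$ have magnitude $d^{-1/2}$, and thus
\[
 \bE\big[|\langle q_u,z'-z\rangle|\;\big|\;z\big]\leq\Big(\frac1d\sum_{i=1}^d\bE[(z'_i-z_i)^2\mid z_i]\Big)^{1/2}\enspace.
\]
The right side does not depend on $u$, and its expectation is at most $\eps p^2\beta$. As $\|a\|_1\leq2M$, the expected loss is at most $\eps p^2M$, which is at most $\eps F(x)$ by Corollary~\ref{cor:stable}.
\end{proof}

Let $\eta\triangleq(\eps p^2\beta)^2/5$ and $s\triangleq1+2\eta\leq1+\beta^2$. Round a standard Gaussian $Z$ randomly to one of the two adjacent multiples of $\eta$, preserving its value in expectation. Denote the result by $\tilde Z$. By construction, $\tilde Z$ is a mean-zero perturbation of a Gaussian. We also need a converse.

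\begin{lemma}\label{lem:reverse}
There is a standard Gaussian $Z'$, coupled with $\tilde Z$, such that $\bE[sZ'\mid\tilde Z]=\tilde Z$ and $\bE[(sZ'-\tilde Z)^2]\leq5\eta$.
\end{lemma}
\begin{proof}
Let $C_\rho(t)\triangleq\bE[(\rho Z-t)_+]$. Then $C_1''=\phi$ and $\partial C_\rho(t)/\partial\rho=\phi(t/\rho)$. The function $t\mapsto\bE[(\tilde Z-t)_+]$ agrees with $C_1$ at the multiples of $\eta$ and is linear between them. Hence,
\[
 \bE[(\tilde Z-t)_+]-C_1(t)\leq\frac{\eta^2}8\,\phi\big((|t|-\eta)_+\big)\leq\eta\,\phi\Big(\frac t{1+\eta}\Big)\leq C_s(t)-C_1(t)\enspace.
\]
The first inequality is the error bound for linear interpolation. The second holds for $|t|\geq1+\eta$ because then $|t|-\eta\geq|t|/(1+\eta)$, and it holds for smaller $|t|$ because $\phi(1)\geq\phi(0)/2$. The third follows by integrating $\phi(t/\rho)$ over $\rho\in[1+\eta,s]$.

Lemma~\ref{lem:strassen} now provides the coupling. Under it, $\bE[(sZ'-\tilde Z)^2]=s^2-\bE[\tilde Z^2]\leq s^2-1\leq5\eta$.
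\end{proof}

Let $\tilde g$ consist of $d$ independent copies of $\tilde Z$. Let $G$ be the set of points $z\in(\eta\mathbb Z)^d$ with $\|z\|_1\leq3d$.

\begin{proposition}\label{prop:interior}
$|G|=n^{O(\eps^{-6}\Lambda^3)}$, and
\[
 (1-5\eps)F(x)\leq\sum_{z\in G}\Pr[\tilde g=z]\cdot\psi(z)\leq(1+4\eps)F(x)\enspace.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:perturb} once to the rounding and once to the coupling of Lemma~\ref{lem:reverse}. This gives
\[
 \bE[\psi(g)]-\eps F(x)\leq\bE[\psi(\tilde g)]\leq\bE[\psi(sg)]+\eps F(x)\enspace.
\]
By Lemma~\ref{lem:gaussian}, $\bE[\psi(\tilde g)]$ is therefore within $4\eps F(x)$ of $F(x)$. Since $\bE[e^{|\tilde Z|}]\leq2e^{1/2+\eta}\leq e^2$, Markov's inequality gives $\Pr[\tilde g\notin G]\leq e^{-d}\leq\eps p^2$. As $0\leq\psi\leq M$, discarding this event loses at most $\eps F(x)$.

Finally, $|G|\leq2^d\binom{\lfloor3d/\eta\rfloor+d}{d}=\eta^{-O(d)}$, where $\log(1/\eta)=O(\Lambda)$ and $d=O(\eps^{-6}\Lambda^2\log n)$.
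\end{proof}

Each $\psi(z)$ is a convex combination of at most $n+1$ values of $f$. Hence, the sum in Proposition~\ref{prop:interior} has the form required by Theorem~\ref{thm:quasi}, with sets and weights that do not depend on $f$.

Exact real arithmetic is not needed here. It suffices to compute each probability up to an additive error of $\eps p^2/|G|$ and each $y_u(z)$ up to $\eps p^2$. By Lemma~\ref{lem:lovasz}, $\hat f$ is $2M$-Lipschitz in the maximum norm, so these errors change the sum by $O(\eps p^2M)=O(\eps F(x))$.

\subsection{Arbitrary Points}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Elements with $x_u\in\{0,1\}$ can be fixed, so the second part of the theorem follows from Proposition~\ref{prop:interior}.

For the first part, let $p=\eps/n$, $\cN_0=\{u:x_u<p\}$ and $\cN_1=\{u:x_u>1-p\}$. Define the independent random sets $I=R(x)\cap\cN_0$ and $J=\cN_1\setminus R(x)$. For $A\subseteq\cN_0$ and $B\subseteq\cN_1$, let
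\[
 H(A,B)\triangleq\bE\big[f\big(A\cup(\cN_1\setminus B)\cup(R(x)\setminus(\cN_0\cup\cN_1))\big)\big]\enspace,
\]
so that $F(x)=\bE[H(I,J)]$. The function $H$ is non-negative and submodular in each of its arguments. In particular, $H(A,B)\leq\sum_{u\in A}H(\{u\},B)$ for non-empty $A$. Moreover, $\Pr[I=\{u\}]\geq(1-\eps)x_u$ for every $u\in\cN_0$. Thus, for every $B$,
\[
 \bE[H(I,B)]\leq\Pr[I=\varnothing]\,H(\varnothing,B)+\sum_{u\in\cN_0}x_u\,H(\{u\},B)\leq\frac1{1-\eps}\sum_{|A|\leq1}\Pr[I=A]\,H(A,B)\enspace.
\]
The same argument applies to $J$, and we obtain
\[
 (1-\eps)^2F(x)\leq\sum_{|A|\leq1,\ |B|\leq1}\Pr[I=A]\,\Pr[J=B]\,H(A,B)\leq F(x)\enspace.
\]
This sum has $O(n^2)$ terms. Each $H(A,B)$ is the multilinear extension of a non-negative submodular function at a point whose coordinates lie in $[p,1-p]$. Applying Proposition~\ref{prop:interior} to every term completes the proof.
\end{proof}

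\begin{thebibliography}{99}

\bibitem{AUV26} M.~Adamczyk, R.~Ueltzen and J.~Vondr\'ak. Optimal universal sets for submodular functions. arXiv:2611.23637, 2026.

\bibitem{BH18} M.-F.~Balcan and N.~J.~A.~Harvey. Submodular functions: Learnability, structure, and optimization. \emph{SIAM J. Comput.}, 47(3), 2018.

\bibitem{BF18} N.~Buchbinder and M.~Feldman. Deterministic algorithms for submodular maximization problems. \emph{ACM Trans. Algorithms}, 14(3), 2018.

\bibitem{BF24} N.~Buchbinder and M.~Feldman. Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint. In \emph{FOCS}, 2024.

\bibitem{BF25} N.~Buchbinder and M.~Feldman. Extending the extension: Deterministic algorithm for non-monotone submodular maximization. In \emph{STOC}, 2025. arXiv:2409.14325.

\bibitem{BFG19} N.~Buchbinder, M.~Feldman and M.~Garg. Deterministic $(1/2+\eps)$-approximation for submodular maximization over a matroid. In \emph{SODA}, 2019.

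\bibitem{BFNS14} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.

\bibitem{CCPV07} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}, 2007.

\bibitem{CCPV11} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 43(6), 2014.

\bibitem{CGLSZ26} S.~Chen, Y.~Gao, K.~Lin, X.~Sun and J.~Zhang. Deterministic algorithm for non-monotone submodular maximization under matroid and knapsack constraints. arXiv:2603.11996, 2026.

\bibitem{CLSZ26} S.~Chen, K.~Lin, X.~Sun and J.~Zhang. A deterministic $0.401$-approximation for non-monotone submodular maximization under matroid constraints. arXiv:2610.16785, 2026.

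\bibitem{FNW78} M.~L.~Fisher, G.~L.~Nemhauser and L.~A.~Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Math. Programming Study}, 8, 1978.

\bibitem{HRSV00} D.~Hammer, A.~Romashchenko, A.~Shen and N.~Vereshchagin. Inequalities for Shannon entropy and Kolmogorov complexity. \emph{J. Comput. Syst. Sci.}, 60(2), 2000.

\bibitem{MSV08} V.~Mirrokni, M.~Schapira and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\bibitem{M01} A.~M\"uller. Stochastic ordering of multivariate normal distributions. \emph{Ann. Inst. Statist. Math.}, 53(3), 2001.

\bibitem{NW78} G.~L.~Nemhauser and L.~A.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.

\bibitem{S65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36(2), 1965.

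\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:slepian}}\label{app:slepian}

For every $u$, let $\chi_u\colon\bR\to[0,1]$ be a smooth non-increasing function with bounded first and second derivatives. Define $\Psi(z)\triangleq F\big((\chi_u(z_u))_{u\in\cN}\big)$. Submodularity implies $\partial_u\partial_vF\leq0$ for $u\neq v$. Since $\chi_u'\chi_v'\geq0$, we also have $\partial_u\partial_v\Psi\leq0$.

Take $X$ and $Y$ to be independent, and let $X^t=\sqrt{1-t}\,X+\sqrt t\,Y$. For $t\in(0,1)$, Gaussian integration by parts gives
\[
 \frac d{dt}\,\bE[\Psi(X^t)]=\frac12\sum_{u\neq v}\big(\mathrm{Cov}(Y_u,Y_v)-\mathrm{Cov}(X_u,X_v)\big)\cdot\bE[\partial_u\partial_v\Psi(X^t)]\leq0\enspace,
\]
where the diagonal terms vanish because the variances agree. Thus, $\bE[\Psi(X)]\geq\bE[\Psi(Y)]$.

Now let each $\chi_u$ converge to the indicator of $(-\infty,\theta_u]$ at every point other than $\theta_u$. Since the variances are positive, $X_u$ and $Y_u$ equal $\theta_u$ with probability zero. The lemma follows by bounded convergence.\qed

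\end{document}
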